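# Slow coloring of sparse graphs: the optimal constant for degenerate graphs and a planar counterexample

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathring s(G)$ be the value of the slow-coloring game on an $n$-vertex graph $G$. For $k$-degenerate graphs, the worst-case cost per vertex was known to lie between $k/2+1$ and $3k/4+1$. We prove that it is $(1/2+o(1))k$, by a randomized strategy that achieves this bound in expectation at every vertex. We disprove the conjecture that $\mathring s(G)\le 5n/2$ for planar graphs. We also solve the game on all claw-free graphs, where its value is the chromatic sum. It follows that computing $\mathring s$ is NP-hard even for 4-regular line graphs.

## 1. Introduction

The *slow-coloring game* of Mahoney, Puleo and West [6] is played on a finite graph $G$. In each round, Lister marks a nonempty set $M$ of uncolored vertices and scores $|M|$. Painter then colors an independent subset of $M$. The game ends when all vertices are colored. Lister maximizes the total score and Painter minimizes it. The value of the game is the *sum-color cost* $\mathring s(G)$. Throughout, $n=|V(G)|$.

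### Previous results

Since $\mathring s(K_r)=\binom{r+1}{2}$, disjoint copies of $K_r$ cost $(r+1)/2$ per vertex. The general upper bound $\chi(G)$ per vertex is about twice as large, and it is asymptotically attained by complete multipartite graphs with large equal parts (Wu; see [3]). The central question for sparse classes is whether disjoint cliques are the worst case.

For forests they are, since $\mathring s(G)\le 3n/2$ [6]. For the following classes, the best previous bounds known to me are those of Gutowski, Krawczyk, Maziarz, West, Zając and Zhu [3].

| Class | Lower bound from cliques | Upper bound [3] |
|---|---|---|
| $k$-degenerate | $(k/2+1)n$ | $\frac{3k+4}{4}n$ for even $k$, $\frac{3k+3}{4}n$ for odd $k$ |
| planar | $5n/2$ | $3.4n$ |
| outerplanar | $2n$ | $7n/3$ |

The planar and outerplanar lower bounds are conjectured to be optimal in [6, Section 1]. That paper also conjectures that the path power $P_n^k$ maximizes $\mathring s$ among $n$-vertex $k$-trees, and it leaves the complexity of computing $\mathring s$ open.

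Exact values were known for forests [7], for graphs with independence number at most 2 and complete split graphs [6], and for path powers [2].

### New results

The main theorem determines the leading constant for degenerate graphs.

**Theorem 1.** *Let $k\ge2$.*

*(a) On every $k$-degenerate graph, Painter has a randomized strategy under which, against any Lister, each vertex is marked at most*
$$\frac k2+4k^{2/3}(\ln k)^{1/3}$$
*times in expectation. In particular, $\mathring s(G)\le\bigl(k/2+4k^{2/3}(\ln k)^{1/3}\bigr)n$.*

*(b) For graphs of treewidth at most $k$, the same holds with $k/2+4\sqrt{k\ln k}$.*

Comparing with $K_{k+1}$ gives
$$\sup_{G\ k\text{-degenerate}}\frac{\mathring s(G)}{|V(G)|}=\Bigl(\frac12+o(1)\Bigr)k .$$
Since $P_n^k$ contains $\lfloor n/(k+1)\rfloor$ disjoint copies of $K_{k+1}$, we also get the conjectured upper bound for $k$-trees asymptotically. Every $n$-vertex $k$-tree $T$ has $\mathring s(T)\le(1+o(1))\mathring s(P_n^k)$ as $k$ and $n/k$ tend to infinity.

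For planar graphs, cliques are not the worst case.

**Theorem 2.** *There is a planar graph $G$ with $148$ vertices and $\mathring s(G)\ge371>\frac52\cdot148$.*

Disjoint copies give arbitrarily large planar graphs with $\mathring s(G)\ge(\frac52+\frac1{148})n$. So the planar conjecture also fails asymptotically.

The *chromatic sum* $\Sigma(G)$ is the minimum of $\sum_v f(v)$ over proper colorings $f$ by positive integers. A graph is *claw-free* if it has no induced $K_{1,3}$.

**Theorem 3.** *Every claw-free graph satisfies $\mathring s(G)=\Sigma(G)$.*

This covers the known cases of independence number 2 and path powers, as well as all line graphs. It also yields NP-hardness (Corollary 9).

### Methods and credit

Theorem 1 combines the standard fractional version of greedy coloring with selection probabilities that evolve almost as martingales. Related martingale reweighting is used by Blikstad, Svensson, Vintan and Wajc [1] for online edge coloring, and by Martinsson [5] for fractional coloring. Theorem 3 uses classical Kempe-chain exchanges. The proofs of all three theorems are self-contained.

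## 2. Preliminaries

Regard colored vertices as deleted. Then, as in [6],
$$\mathring s(G)=\max_{\varnothing\ne M\subseteq V(G)}\Bigl(|M|+\min_I\mathring s(G-I)\Bigr),\tag{1}$$
where $I$ ranges over the nonempty independent subsets of $M$.

In proving upper bounds, we may let Painter randomize and sometimes color nothing. To see this, let Lister always mark a set attaining the maximum in (1) for the remaining graph. The score so far plus the value of the remaining graph then never decreases, even if Painter colors nothing. Every finite play therefore scores at least $\mathring s(G)$, and every infinite play has infinite score. So an upper bound on the expected score that holds against every Lister is an upper bound on $\mathring s(G)$.

## 3. Degenerate graphs

Here is the idea. Give each vertex a counter $w$, initially slightly larger than $k$. When the vertex is marked, color it with probability $1/w$, and otherwise decrease $w$ by 1. The number of times it is marked is then uniformly distributed, with mean about $k/2$.

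These probabilities can be realized by a random independent set as long as, for each vertex, the probabilities of its earlier neighbors sum to a little less than 1. Lister can make individual probabilities grow. However, the quantity that equals $1/w$ before the vertex is colored and 0 afterwards is a martingale while $w>1$. We add a small downward drift, which makes it unlikely that a given sum ever becomes too large. The rare exceptions are handled separately.

### 3.1 Parameters

Order the vertices so that each vertex $v$ has at most $k$ earlier neighbors. Call them its *parents*, and denote their set by $P(v)$.

In case (b), first add edges to obtain a chordal graph with clique number at most $k+1$. Then choose the order so that each $P(v)$ is a clique. A strategy for this supergraph is also a strategy for $G$.

In both cases, fix a partition of the vertices into $k+1$ independent *classes*, some possibly empty. Put
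$$\varepsilon=\begin{cases}(\ln k/k)^{1/3}&\text{in case (a)},\\ (\ln k/k)^{1/2}&\text{in case (b)}.\end{cases}$$
We must bound the expected number of times each vertex is marked by $k/2+4\varepsilon k$. In both cases $\varepsilon^2k\ge\ln k$, and hence $\varepsilon k\ge\sqrt{k\ln k}>1$.

If $\varepsilon\ge1/6$, Painter chooses a uniformly random class in each round and colors its marked vertices. Each vertex is then marked at most $k+1\le k/2+4\varepsilon k$ times in expectation.

So assume $\varepsilon<1/6$. Then $k>36\ln k$, which gives $k>100$ and $\varepsilon k>10$. Define
$$W=\frac{k}{1-2\varepsilon},\qquad c=2\varepsilon k,\qquad \theta=\begin{cases}c\varepsilon&\text{in case (a)},\\ c&\text{in case (b)}.\end{cases}$$
These satisfy
$$\theta\varepsilon=2\ln k,\qquad 1/c\le\varepsilon,\qquad 2\le c\le W\le(1+3\varepsilon)k.\tag{2}$$

### 3.2 Two elementary lemmas

The first lemma describes the counter update. The term $c/w$ supplies the drift.

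**Lemma 4.** *Let $h(t)=(t+c+1)/2$. For $w\ge c$, put*
$$w'=w-1+\frac cw,\qquad x=\frac1w,\qquad y=\frac1{w'}.$$
*Then:*

1. *$c\le w'\le w$ and $y\le2x$;*
2. *$y-x=xy-cx^2y$;*
3. *$1+(1-x)h(w')\le h(w)$.*

*Proof.* We have $w'-c=(w-c)(1-1/w)\ge0$ and $w/2\le w-1\le w'\le w$, which gives part 1. Part 2 follows from $y-x=(w-w')xy=(1-cx)xy$. For part 3,
$$1+\Bigl(1-\frac1w\Bigr)\frac{w+c+c/w}{2}=\frac{w+c+1}{2}-\frac{c}{2w^2}.\qquad\square$$

The second lemma produces an independent set with prescribed marginals and bounded correlations. The correlation bound is needed because the parents of a vertex may be pairwise nonadjacent. If they were always colored together, the sum of their probabilities would not be concentrated.

**Lemma 5.** *Let $A$ be a set of vertices. Suppose the numbers $x_v\in(0,\varepsilon]$, $v\in A$, satisfy*
$$\sum_{u\in P(v)\cap A}x_u\le1-\varepsilon\qquad\text{for all }v\in A.$$
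*Then there is a random independent set $I\subseteq A$ such that, for all distinct $u,v\in A$,*
$$\Pr(v\in I)=x_v,\qquad \Pr(u,v\in I)\le x_ux_v/\varepsilon .$$

*Proof.* Process $A$ in the fixed order. On reaching $v$, let $q_v$ be the unconditional probability that no parent of $v$ has been put in $I$. By induction and the union bound, $q_v\ge\varepsilon$.

Toss a fresh coin with success probability $x_v/q_v\le1$. Put $v$ in $I$ if the coin succeeds and no parent of $v$ is in $I$. Then $I$ stays independent and $\Pr(v\in I)=x_v$.

If $u$ precedes $v$, the event $u\in I$ is independent of the coin of $v$. Hence $\Pr(u,v\in I)\le x_u\cdot x_v/q_v\le x_ux_v/\varepsilon$. $\square$

### 3.3 The strategy

Each uncolored vertex is either *active* or *retired*. An active vertex $v$ has a counter $w_v$ and a *rate* $x_v=1/w_v$. Colored and retired vertices have rate 0. The *load* of $v$ is
$$L_v=\sum_{u\in P(v)}x_u .$$

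Initially all vertices are active with counter $W$, so all loads are at most $k/W=1-2\varepsilon$. Painter maintains the following invariant at the start of each round:
$$w_v\ge c\quad\text{and}\quad L_v\le1-\varepsilon\qquad\text{for every active }v.\tag{3}$$

After Lister marks $M$, Painter tosses a fresh coin. She plays a *reserve round* with probability $1/k$ and a *main round* otherwise.

**Reserve round.** Choose one of the $k+1$ classes uniformly at random, and color its marked retired vertices. No rates change.

**Main round.** Let $A$ be the set of active vertices in $M$.

1. Color the random independent set $I\subseteq A$ given by Lemma 5 for the current rates.
2. For each $u\in A\setminus I$, replace $w_u$ by $w_u-1+c/w_u$.
3. Compute the new loads, and simultaneously retire all active vertices whose load exceeds $1-\varepsilon$.

Lemma 5 applies in step 1 by (2) and (3). Counters remain at least $c$ by Lemma 4. Retiring vertices can only lower loads, so step 3 restores (3).

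### 3.4 Retirement is unlikely

**Lemma 6.** *Condition on the history before a round, on Lister's move, and on the round being a main round. Let $v$ be active, with load $L$ at the start of the round and load $L'$ after step 2. Then*
$$\mathbb E\,e^{\theta L'}\le e^{\theta L}.$$

*Proof.* Let $B=P(v)\cap A$. For $u\in B$, let $w_u$ and $x_u$ be the values at the start of the round, and put $y_u=1/(w_u-1+c/w_u)$. Define
$$Y=\sum_{u\in B\cap I}y_u,\qquad S=\sum_{u\in B}x_u^2y_u .$$
Then $\mathbb EY=\sum_{u\in B}x_uy_u$. By Lemma 4(2),
$$L'-L=\sum_{u\in B}(y_u-x_u)-Y=\mathbb EY-Y-cS .$$
Since $Y\ge0$ and $e^{-z}\le1-z+z^2/2$ for $z\ge0$,
$$\mathbb E\,e^{-\theta Y}\le1-\theta\,\mathbb EY+\tfrac12\theta^2\,\mathbb E[Y^2]\le\exp\bigl(-\theta\,\mathbb EY+\tfrac12\theta^2\,\mathbb E[Y^2]\bigr).$$
Consequently,
$$\mathbb E\,e^{\theta(L'-L)}\le\exp\bigl(-\theta cS+\tfrac12\theta^2\,\mathbb E[Y^2]\bigr).\tag{4}$$

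In case (a), apply in turn Lemma 5, the Cauchy–Schwarz inequality, the bound $\sum_{u\in B}x_u\le1-\varepsilon$, and $y_u\le2x_u$:
$$\begin{aligned}
\mathbb E[Y^2]&\le\sum_{u\in B}x_uy_u^2+\frac1\varepsilon\Bigl(\sum_{u\in B}x_uy_u\Bigr)^2\\
&\le\Bigl(1+\frac1\varepsilon\sum_{u\in B}x_u\Bigr)\sum_{u\in B}x_uy_u^2
\le\frac1\varepsilon\sum_{u\in B}x_uy_u^2\le\frac{2S}{\varepsilon}.
\end{aligned}$$
In case (b), $B$ is a clique, so $|B\cap I|\le1$ and $\mathbb E[Y^2]=\sum_{u\in B}x_uy_u^2\le2S$.

In each case, the choice of $\theta$ makes the exponent in (4) nonpositive. $\square$

**Lemma 7.** *Against any Lister, a given vertex $v$ is ever retired with probability at most $k^{-2}$.*

*Proof.* After round $t$, define
$$Z_t=\begin{cases}e^{\theta L_v}&\text{if }v\text{ is active},\\ e^{\theta(1-\varepsilon)}&\text{if }v\text{ has ever been retired},\\ 0&\text{if }v\text{ was colored while active}.\end{cases}$$
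Keep $Z_t$ constant after the game ends.

This quantity changes only in main rounds that begin with $v$ active. In such a round, its new value is at most $e^{\theta L'}$, because retirement requires $L'>1-\varepsilon$. By Lemma 6, $(Z_t)$ is a nonnegative supermartingale.

Since $Z_0\le e^{\theta(1-2\varepsilon)}$, the probability that $v$ has been retired by round $t$ is at most
$$e^{-\theta(1-\varepsilon)}\,\mathbb EZ_t\le e^{-\theta\varepsilon}=k^{-2}.$$
Let $t\to\infty$. $\square$

### 3.5 Proof of Theorem 1

Fix a vertex $v$ and a strategy of Lister.

*Marks while active.* Let $N_t$ count the main rounds, among the first $t$ rounds, in which $v$ is marked while active. Set $H_t=N_t+h(w_v)$ if $v$ is active after round $t$, and $H_t=N_t$ otherwise.

In each counted round, $v$ is colored with probability exactly $1/w_v$. Retirement only decreases $H_t$. So Lemma 4(3) shows that $(H_t)$ is a supermartingale, and $\mathbb EN_t\le h(W)$ for all $t$. By (2), together with $\varepsilon<1/6$ and $k>100$,
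$$h(W)\le\frac k2+\frac52\varepsilon k+\frac12\le k-1 .$$

The type of each round is chosen by a fresh coin after Lister moves. Hence the expected number of rounds of either type in which $v$ is marked while active is at most
$$\frac{h(W)}{1-1/k}=h(W)+\frac{h(W)}{k-1}\le h(W)+1 .$$

*Marks while retired.* Whenever a retired vertex is marked, it is colored with probability $1/(k(k+1))$. By Lemma 7, the expected number of such marks of $v$ is at most $k^{-2}\cdot k(k+1)\le2$.

In total, the expected number of marks of $v$ is at most
$$h(W)+3\le\frac k2+\frac52\varepsilon k+\frac72\le\frac k2+4\varepsilon k .$$
Summing over the vertices and applying Section 2 gives the bounds on $\mathring s(G)$. $\square$

## 4. A planar counterexample

### 4.1 The graph

The vertex set will be partitioned into copies of $K_4$, called *blocks*. Start with a root block $R$. On each of its six edges $uv$, attach **two** copies of the following gadget, each using twelve new vertices.

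- Add a *hub block* $\{p,q,r,s\}$. Join both $p$ and $q$ to both $u$ and $v$.
- For each $x\in\{p,q\}$, add a block $S_x=\{a_x,b_x,c_x,d_x\}$. Join $a_x$ to $u$ and $v$, join $b_x$ to $u$ and $x$, and join $c_x$ to $v$ and $x$.

The resulting graph $G$ has $1+6\cdot2\cdot3=37$ blocks, and so 148 vertices.

To see that $G$ is planar, draw the $K_4$ on $\{u,v,p,q\}$. For $x\in\{p,q\}$, the vertices $u,v,x,a_x,b_x,c_x$ induce an octahedron with opposite faces $uvx$ and $a_xb_xc_x$. Draw this octahedron in the face $uvx$, and put $d_x$ in the face $a_xb_xc_x$. Then glue on the hub block along the edge $pq$, and glue each gadget to $R$ along $uv$. Gluing two planar graphs along an edge preserves planarity.

### 4.2 A potential for Lister

During the game, let $|B|$ be the number of uncolored vertices in a block $B$. The *weight* of an uncolored vertex in $B$ is $|B|$. Put
$$\Psi=(\text{score so far})+\sum_B\binom{|B|+1}{2}.$$
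Initially $\Psi=370$, and at the end $\Psi$ is the final score.

An independent set meets each block at most once. So a round with marked set $M$ and colored set $I$ changes $\Psi$ by
$$|M|-(\text{total weight of }I),\tag{5}$$
with weights taken at the start of the round.

To *mark a block* is to mark all its uncolored vertices. If Lister marks a union of blocks, then (5) is nonnegative. It is zero only if Painter colors a vertex in every marked block. Therefore, once $\Psi\ge371$, Lister can score at least 371 by marking whole blocks for the rest of the game.

Call a set of three uncolored vertices *winning* if it is either

1. a triangle whose vertices all have weight at most 2, or
2. a vertex of weight 2 together with two of its neighbors, each of weight 1.

Every independent subset of a winning set has total weight at most 2. Marking a winning set therefore increases $\Psi$.

### 4.3 Proof of Theorem 2

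Lister marks unions of blocks until a winning set appears. We may assume that Painter always colors one vertex in each marked block, since otherwise $\Psi$ has already increased. It suffices to force a winning set.

**Step 1.** Lister marks $R$ twice. Two of its vertices remain, say $u$ and $v$, each of weight 2.

**Step 2.** Lister does the following in each of the two gadgets on $uv$.

He marks the hub block once. Some $x\in\{p,q\}$ remains, with weight 3. He then marks $S_x$ twice. Some $y\in\{a_x,b_x,c_x\}$ remains, with weight 2.

If $y=a_x$, then $\{u,v,y\}$ is winning. So we may assume that $y$ is adjacent to $x$ and to exactly one of $u,v$.

Assign one of the two gadgets to $u$ and the other to $v$. Denote the resulting pairs $(x,y)$ by $(x_u,y_u)$ and $(x_v,y_v)$.

**Step 3.** In a single round, Lister marks:

- the block $R$;
- the hub blocks of both gadgets;
- for each $z\in\{u,v\}$, the block of $y_z$, if and only if $y_z$ is adjacent to $z$.

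Painter colors some $z\in\{u,v\}$. The other vertex $z'$ of $R$ now has weight 1. The vertex $x_z$ is adjacent to $z$, so it is not colored. Another vertex of its block is colored, so $x_z$ now has weight 2.

If $y_z$ is adjacent to $z$, then its block was marked but $y_z$ was not colored. Its weight is now 1. Thus $x_z$ has two neighbors $y_z,z'$ of weight 1, which gives a winning set.

Otherwise $y_z$ is adjacent to $z'$, and its block was not marked. Then $\{z',x_z,y_z\}$ is a triangle with weights $1,2,2$, which is also winning.

Hence $\mathring s(G)\ge371$. $\square$

## 5. Claw-free graphs

**Lemma 8.** *Let $J$ and $C$ be disjoint independent sets in a claw-free graph $G$, and let $N\subseteq C$. Then $J\cup C$ can be partitioned into independent sets $J'$ and $C'$ such that $J'\subseteq J\cup N$ and $|J'|\ge|N|$.*

*Proof.* The graph $G[J\cup C]$ is bipartite and claw-free, so its maximum degree is at most 2. The components of $G[J\cup N]$ are therefore paths and cycles that alternate between $J$ and $N$.

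Call such a component $K$ *heavy* if it has more vertices in $N$ than in $J$. A heavy component is a path with both ends in $N$, possibly a single vertex.

Each vertex of $K\cap J$ then has two neighbors in $K$, so it has no other neighbor in $C$. Each vertex of $K\cap N$ has all its neighbors from $J$ in $K$, by the definition of a component. Thus every heavy component is also a component of $G[J\cup C]$.

Obtain $J'$ and $C'$ from $J$ and $C$ by exchanging the two sides on every heavy component. Both new sets are independent, and $J'\subseteq J\cup N$. On each component $K$ of $G[J\cup N]$ we have $|J'\cap K|\ge|N\cap K|$. Summing over the components gives $|J'|\ge|N|$. $\square$

**Proof of Theorem 3.** If Lister always marks all uncolored vertices, then a vertex colored in round $i$ contributes $i$ to the score. Hence $\mathring s(G)\ge\Sigma(G)$, as observed in [6].

For the reverse inequality, we show that every nonempty $M\subseteq V(G)$ contains an independent set $I$ with
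$$\Sigma(G-I)\le\Sigma(G)-|M|.\tag{6}$$
Such an $I$ is necessarily nonempty, and $G-I$ is claw-free. The theorem then follows from (1) by induction.

Let $C_1,\dots,C_m$ be the color classes of a proper coloring with $\sum_i i|C_i|=\Sigma(G)$. Put $J_{m+1}=\varnothing$. For $i=m,m-1,\dots,1$, apply Lemma 8 with
$$J=J_{i+1},\qquad C=C_i,\qquad N=M\cap C_i ,$$
and call the resulting sets $J_i$ and $C_i'$. Inductively, $J_i\subseteq M\cap(C_i\cup\dots\cup C_m)$, so the disjointness hypothesis holds at every step. We also have
$$|J_i|\ge|M\cap C_i|,\qquad |C_i'|=|C_i|-\bigl(|J_i|-|J_{i+1}|\bigr).$$

Set $I=J_1$. The independent sets $C'_1,\dots,C'_m$ partition $V(G)\setminus I$. Therefore
$$\Sigma(G-I)\le\sum_{i=1}^m i|C_i'|=\Sigma(G)-\sum_{i=1}^m i\bigl(|J_i|-|J_{i+1}|\bigr)=\Sigma(G)-\sum_{i=1}^m|J_i|\le\Sigma(G)-|M| .$$
This proves (6). $\square$

The claw has $\Sigma(K_{1,3})=5$, while $\mathring s(K_{1,3})=6$ by the formula for stars in [6]. So the claw-free graphs form the largest hereditary class on which $\mathring s=\Sigma$.

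Ordering the classes of a $\chi(G)$-coloring by decreasing size gives $\Sigma(G)\le(\chi(G)+1)n/2$. Thus all three clique bounds in the table of Section 1 are valid upper bounds for the claw-free members of their classes. The planar case uses the Four Color Theorem.

**Corollary 9.** *Deciding whether a 4-regular $n$-vertex line graph satisfies $\mathring s(G)\le2n$ is NP-complete.*

*Proof.* Line graphs are claw-free. By Theorem 3, a proper coloring with sum at most $2n$ is a certificate, so the problem is in NP.

Holyer [4] proved that deciding whether a cubic graph $H$ is 3-edge-colorable is NP-complete. The line graph $G$ of $H$ is 4-regular, and its independent sets have at most $n/3$ vertices. Hence every proper coloring $f$ of $G$ satisfies
$$\sum_v f(v)=\sum_{j\ge1}|\{v:f(v)\ge j\}|\ge n+\frac{2n}3+\frac n3=2n .$$
Equality holds exactly when $f$ uses only the colors $1,2,3$. So $\mathring s(G)\le2n$ if and only if $H$ is 3-edge-colorable. $\square$

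## 6. What remains open

Theorem 1 is asymptotic, and for small $k$ the bounds of [3] remain better. I do not know whether the exact bound $(k/2+1)n$ holds for all $k$-degenerate graphs. Its case $k=2$ would imply the outerplanar conjecture, which is not settled here. For planar graphs, the optimal coefficient now lies between $\frac52+\frac1{148}$ and $3.4$.
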